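\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hor}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sq}{\mathcal{S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\avg}{\operatorname{avg}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{\bfseries Optimal exponents for the H\"ormander calculus and the
Bochner--Riesz means of the Laplacian on $L^p(\R^d;L^s)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study spectral multipliers of the Laplacian on $L^p(\R^d;L^s)$. For $d=2,3$ and all
$1<p,s<\infty$, we determine the critical order of the $R$-bounded H\"ormander
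$\Hor^\beta_2$ calculus and the critical index of the Bochner--Riesz means. Both involve
conditions that have no scalar counterpart. For instance, the planar Bochner--Riesz
means of all positive orders are bounded on $L^p(\R^2;\ell^4)$ if and only if
$\frac85\le p\le4$. The main step is a weighted inequality at the exponent
$\frac{2d}{d+1}$, which combines the square function estimate for the cone with a
weighted covering theorem for tubes. For $d\ge4$ our formulas are lower bounds, and they
are exact outside explicit triangles of exponents. In particular, the order
$\frac{d+1}2$ obtained by Deleaval, Kemppainen and Kriegler for square function estimates
in UMD lattices is optimal in every dimension $d\ge2$.
\end{abstract}

\noindent{\it Mathematics subject classification:} 42B15, 42B25, 47A60.\\
{\it Key words:} Spectral multipliers, vector valued inequalities, Bochner--Riesz means.

\tableofcontents

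\section{Introduction}

Let $d\ge2$, and fix $\phi\in C_c^\infty(\frac12,2)$ with
$\sum_{n\in\Z}\phi(2^{-n}\lambda)=1$ for $\lambda>0$. By H\"ormander's theorem,
$m(-\Delta)$ is bounded on $L^p(\R^d)$ for all $1<p<\infty$ as soon as
\[
\|m\|_{\Hor^\beta_2}=\sup_{t>0}\|\phi\,m(t\,\cdot)\|_{W^\beta_2(\R)}
\]
is finite for some $\beta>\frac d2$. For a fixed $p$ fewer derivatives suffice. The
critical order is $\max(\frac12,d|\frac1p-\frac12|)$, and the critical index of the
Bochner--Riesz means $S^\delta=(1+\Delta)_+^\delta$ is smaller by $\frac12$. In the plane
this is classical \cite{CS,CGT}. In higher dimensions it follows from the local smoothing
theorems announced in \cite{O1,O2}.

This article determines what becomes of these exponents for vector valued functions.
Deleaval, Kemppainen and Kriegler \cite{DKK} constructed a H\"ormander calculus on
$L^p(\Omega;Y)$, where $Y$ is a UMD lattice, for a large class of operators with Gaussian
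estimates. Their calculus is \emph{$R$-bounded}. For the Laplacian this means that
\begin{equation}\label{Rbdd}
\Big\|\Big(\sum_i|m_i(-\Delta)f_i|^2\Big)^{\frac12}\Big\|_{L^p(\R^d;Y)}
\le C\sup_i\|m_i\|_{\Hor^\beta_2}
\Big\|\Big(\sum_i|f_i|^2\Big)^{\frac12}\Big\|_{L^p(\R^d;Y)} .
\end{equation}
We take for $Y$ their main example, an infinite dimensional space $L^s=L^s(\Omega')$, and
write throughout
\[
u=\frac1p-\frac12,\qquad v=\frac1s-\frac12,\qquad h=\frac1{2d}.
\]
The results of \cite{DKK} give \eqref{Rbdd} for every UMD lattice if
$\beta>\frac{d+1}2$. By interpolation, they give it for $Y=L^s$ if
$\beta>d\max(|u|,|v|)+\frac12$. That paper ends with the problem of optimal exponents,
which at the time was open even for the scalar Laplacian. Our main results are as follows.

\begin{thm}\label{thm-Hor}
Let $d\in\{2,3\}$, $1<p,s<\infty$ and
\[
\beta_d(p,s)=\max\Big\{\frac12,\ d|u|,\ d|v|,\ |du-v|,\
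\frac{1+|du-(2d-1)v|}{3}\Big\}.
\]
Then $-\Delta$ has an $R$-bounded $\Hor^\beta_2$ calculus on $L^p(\R^d;L^s)$ if
$\beta>\beta_d(p,s)$. It has no such calculus if $\frac12<\beta<\beta_d(p,s)$.
\end{thm}

\begin{thm}\label{thm-BR}
Let $d\in\{2,3\}$, $1<p,s<\infty$ and
\[
\delta_d(p,s)=\max\Big\{0,\ d|u|-\frac12,\ d|v|-\frac12,\
\frac{|du-(d-1)v|}{2}-\frac14\Big\}.
\]
Then $S^\delta$ is bounded on $L^p(\R^d;L^s)$ if $\delta>\delta_d(p,s)$, and unbounded if
$\delta<\delta_d(p,s)$.
\end{thm}

In both formulas the first three terms are the scalar conditions for $L^p$ and for $L^s$.
The other terms show that these conditions do not suffice. For example, the critical order
for \eqref{Rbdd} on $L^2(\R^2;L^4)$ is $\frac7{12}$, whereas the scalar conditions suggest
$\frac12$ and \cite{DKK} gives $1$. The planar Bochner--Riesz means of all positive orders
are bounded exactly when $(\frac1p,\frac1s)$ lies in the closed hexagon whose vertices
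correspond to
\[
(p,s)=(4,4),\ (\tfrac85,4),\ (\tfrac43,2),\ (\tfrac43,\tfrac43),\
(\tfrac83,\tfrac43),\ (4,2).
\]

In higher dimensions our result is not complete.

\begin{thm}\label{thm-high}
Let $d\ge4$. The negative assertions of Theorems \ref{thm-Hor} and \ref{thm-BR} hold for
all $1<p,s<\infty$. The positive assertions hold whenever neither $(u,v)$ nor $(-u,-v)$
lies in the open triangle with vertices
\begin{align*}
&(-h,-h),\ (h,0),\ (\tfrac12-h,-\tfrac12)&&\text{in the case of Theorem \ref{thm-Hor},}\\
&(0,-h),\ (h,0),\ (\tfrac12,-\tfrac12)&&\text{in the case of Theorem \ref{thm-BR}.}
\end{align*}
They hold for all $1<p,s<\infty$ if the covering inequality \eqref{cover} is true in
$\R^d$.
\end{thm}

Thus Theorem \ref{thm-BR} is valid in all dimensions when $p$ and $s$ lie on the same side
of $2$. Moreover, $\beta_d(p,s)\to\frac{d+1}2$ as $p\to1$ and $s\to\infty$. So the order
$\frac{d+1}2$ of \cite{DKK} is the best one for which \eqref{Rbdd} holds for all $p$ and
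all UMD lattices. The calculus is bounded on every $L^p(\R^d;L^s)$ for $\beta>\frac d2$
\cite{BCP}, so the Laplacian itself can have a H\"ormander calculus that is bounded but not
$R$-bounded.

The negative assertions are proved from scratch, and for $d=2$ we use only published
results. For $d\ge3$ the positive assertions use the square function estimate for the
cone, which Temur \cite{T1,T2} has derived from \cite{O1,O2}. For $d=3$ we also use the
theorem of Wang and Zahl \cite{WZ}. These results are quoted from preprints, and we state
them in Subsection \ref{subsec-inputs}.

Let us compare with earlier vector valued results. For $s$ between $2$ and $p$, Theorem
\ref{thm-BR} reduces to the scalar case by the Marcinkiewicz--Zygmund theorem and
interpolation. Planar $\ell^2$ valued estimates with varying radii go back to \cite{CLM}.
Convolution operators on mixed norm spaces were studied in \cite{HR}, and necessary
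conditions for $L^p(\ell^s)$ estimates of sequences of dilates in \cite{ChS}. For general
$p$ and $s$, sufficient conditions follow from the weighted and sparse bounds in
\cite{BBL,LMR,BRS}. Sparse bounds rest on local estimates between $L^p$ and $L^s$, for
which the Knapp example forces $\delta\ge\frac{d-1}2|u-v|$. They therefore cannot reach
all positive orders when $p\ne s$.

The new critical case of Theorem \ref{thm-BR} is equivalent to a weighted inequality.

\begin{cor}\label{cor-weight}
Let $d\in\{2,3\}$, $\delta>0$ and $r=\frac{2d}{d+1}$. For every $0\le w\in L^d(\R^d)$ there
is $W\ge0$ with $\|W\|_d\le C_\delta\|w\|_d$ such that
$\int|S^\delta f|^rw\le\int|f|^rW$ for all $f$. For small $\delta$, this fails if $L^d$ is
replaced by $L^\sigma$ with $1<\sigma<d$.
\end{cor}

With the power $2$ in place of $r$, inequalities of this kind were proved by Carbery
\cite{Ca85} in the plane; see \cite{LRS} for higher dimensions. The power $r$ is the
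smallest one for which all $S^\delta$, $\delta>0$, are bounded without a weight. To reach
it, we cut the wave packet expansion of $S^\delta f$ into atoms by the stopping time
argument of Chang and Fefferman \cite{CF}. Each atom is supported on a union of tubes, and
H\"older's inequality separates its weighted $L^2$ norm from the weight of its support. The
square function estimate controls the first factor and a covering theorem controls the
second.

The article is organised as follows. Section \ref{sec-prelim} contains the notation, the
quoted theorems and the wave packet decomposition. Section \ref{sec-Nik} proves the
covering theorem. The positive assertions are proved in Section \ref{sec-main}, first for
one frequency scale and then for all scales together. Section \ref{sec-ex} gives a single
family of examples that yields all the necessary conditions. Section \ref{sec-end} lists
what remains open.

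\section{Preliminaries}\label{sec-prelim}

Simple functions are dense in $L^s$, and $L^s$ contains every $\ell^s_n$ as a sublattice.
We may therefore replace $L^s$ by $\ell^s$ and consider only finitely supported sequences.
We put
\[
D=\sqrt{-\Delta},\qquad q=\frac{2d}{d-1},\qquad r=q'=\frac{2d}{d+1},
\]
so that $(q/2)'=d$. For a weight $w$ we write $w(E)=\int_Ew$ and $\avg_Ew=w(E)/|E|$.

The parameter $R\ge2$ is a power of $2$. We fix an arbitrarily small $\epsilon>0$, and write
$X\lessapprox Y$ if $X\le C_\epsilon R^{C\epsilon}Y$ with $C$ independent of $\epsilon$. The
letter $M$ denotes an exponent that may be taken as large as we wish.

\subsection{Multiplier classes}

Let $\M_R$ be the set of smooth functions $m$ supported in $[\frac14,4]$ with
$\|m^{(n)}\|_2\le C_nR^n$ for all $n\ge0$. A \emph{bump} is a smooth function $m$ supported
in a subinterval of $[\frac14,4]$ of length at most $C_0/R$, with
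$\|m^{(n)}\|_\infty\le C_nR^n$ for all $n\ge0$. The sequence $(C_n)$ is arbitrary but
independent of $R$. Implied constants may depend on it, and we enlarge it when necessary.

If $m$ is a bump, then $R^{1/2}m\in\M_R$. Conversely, every $m\in\M_R$ can be written as
\begin{equation}\label{bumps}
m=R^{1/2}\sum_ka_km_k,\qquad\sum_k|a_k|^2\le1,
\end{equation}
where $m_k$ is a bump supported in $I_k=[\frac{k-1}R,\frac{k+1}R]$. To see this, use a
partition of unity at scale $1/R$, put
$a_k=c\sum_n2^{-n}C_n^{-1}R^{-n}\|m^{(n)}\|_{L^2(I_k)}$, and apply Sobolev's inequality on
$I_k$. The kernel $k_m$ of $m(D)$ is radial, and integration by parts and Plancherel's
theorem give
\begin{equation}\label{kernel}
\|(1+|x|/R)^Mk_m\|_2+\|(1+|x|/R)^Mk_m\|_\infty\lesssim1\qquad(m\in\M_R).
\end{equation}

For $1\le p,s\le\infty$, let $H_R(p,s)$ be the supremum over $m_i\in\M_R$ of the norm of
$(f_{j,i})\mapsto(m_i(D)f_{j,i})$ on $L^p(\ell^s_j(\ell^2_i))$. Let $B_R(p,s)$ be the
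supremum over bumps $m$ of the norm of $m(D)$ on $L^p(\ell^s)$. By interpolation and duality,
both are logarithmically convex and even functions of $(u,v)$. The definitions also give
\begin{equation}\label{simple}
H_R(p,2)=H_R(p,p),\qquad B_R(p,s)\lesssim R^{-1/2}H_R(p,s).
\end{equation}

\subsection{Square function and Kakeya estimates}\label{subsec-inputs}

Let $\Theta$ be a maximal $R^{-1/2}$-separated subset of $S^{d-1}$. The following is the
square function estimate for the cone. The constants in the description of the supports
play no role, by the usual splitting, rotation and rescaling.

\begin{thm}[\cite{GWZ} for $d=2$; \cite{T1,T2}, using \cite{O1,O2}, for $d\ge3$]
\label{thm-cone}
Suppose that $F_\theta\in L^q(\R^{d+1})$, $\theta\in\Theta$, has Fourier support in
\[
\big\{(\xi,\lambda):\ \tfrac18\le|\xi|\le8,\
\big|\tfrac\xi{|\xi|}-\theta\big|\le CR^{-1/2},\
\big|\lambda-|\xi|\big|\le CR^{-1}\big\}.
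\]
Then $\|\sum_\theta F_\theta\|_q\lessapprox\|(\sum_\theta|F_\theta|^2)^{1/2}\|_q$.
\end{thm}

Let $N=R^{1/2}$. A \emph{tube} is a cylinder of radius $1$ and length $N$. The Nikodym
maximal function is
\[
Kg(x)=\sup_{T\ni x}\avg_T|g|.
\]
We define $K^*$ in the same way, with the tubes dilated by a large dimensional constant.
One has
\begin{equation}\label{Nik}
\|Kg\|_d+\|K^*g\|_d\lessapprox\|g\|_d .
\end{equation}
For $d=2$ this is due to C\'ordoba \cite{Co}. In general it is a known consequence of
Theorem \ref{thm-cone}; see \cite{Ca15,Tao}.

\begin{thm}[\cite{Co} for $d=2$; {\cite[Corollary 1.10]{WZ}} for $d=3$]\label{thm-WZ}
Let $d\in\{2,3\}$. Consider $O(N^d)$ tubes, possibly repeated, in a ball of radius $O(N)$.
Suppose that each convex set $V$ contains at most $\Lambda|V|/N$ of them. If
$Y(T)\subset T$ and $|Y(T)|\ge\frac12|T|$ for each $T$, then
\[
\sum_T|T|\lessapprox\Lambda\Big|\bigcup_TY(T)\Big| .
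\]
\end{thm}

We explain how this form is obtained from the references. In the plane, the tubes that meet
a given one at an angle at most $\alpha$, where $\alpha\ge1/N$, number
$O(\Lambda\alpha N)$. Hence $\|\sum1_T\|_2^2\lessapprox\Lambda\sum|T|$, and the
Cauchy--Schwarz inequality applies.

In \cite{WZ} the tubes are essentially distinct and lie in a ball of radius $N$. The second
condition is achieved by keeping a fixed proportion of the tubes. For the first, choose a
maximal essentially distinct subfamily. Assign each tube to a member of it, in such a way
that the tube lies in a bounded dilate of that member. At the cost of a logarithm, keep only
the members to which about $\mu$ tubes are assigned, for one dyadic $\mu$. These members
satisfy the hypothesis with $C\Lambda/\mu$ in place of $\Lambda$, and \cite{WZ} applies to
them.

\subsection{Wave packets}\label{subsec-packets}

For $\theta\in\Theta$, let $Z_\theta$ be a rectangular lattice with spacing $cR$ in the
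direction $\theta$ and $cR^{1/2}$ in the orthogonal directions. Its covolume is
$\nu\approx R^{(d+1)/2}$. To $z\in Z_\theta$ we attach the tube $T$ with centre $z_T=z$,
direction $\theta$, length $R^{1+\epsilon}$ and radius $R^{1/2+\epsilon}$. Let $\T$ be the
family of all these tubes. They are dilates of the tubes above by $R^{1/2+\epsilon}$. In this
subsection and in Section \ref{sec-main}, $K$ and $K^*$ are dilated accordingly.

Let $m$ be a bump, and let $(\chi_\theta)$ be a smooth partition of unity on the sphere
adapted to $\Theta$. Then $m_\theta(\xi)=m(|\xi|)\chi_\theta(\xi/|\xi|)$ is a smooth cutoff
adapted to a box with one side $R^{-1}$ and $d-1$ sides $R^{-1/2}$. Let $\tilde m_\theta$ be a
real cutoff of the same kind that equals $1$ on the support of $m_\theta$. If $c$ is small,
the Fourier series of $\tilde m_\theta\hat f$ gives
\[
m(D)f=\nu^{-1}\sum_{T\in\T}\langle f,\tilde\varphi_T\rangle\varphi_T,\qquad
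\varphi_T=\nu\,m_\theta^\vee(\cdot-z_T),\quad
\tilde\varphi_T=\nu\,\tilde m_\theta^\vee(\cdot-z_T).
\]
Put $\psi_T=1_T\varphi_T$ and $\tilde\psi_T=1_T\tilde\varphi_T$. With or without tildes, we have
\begin{equation}\label{tails}
\sum_{T\parallel\theta}|\varphi_T|\lesssim1,\qquad
|\varphi_T(x)-\psi_T(x)|\lesssim R^{-M}(1+|x-z_T|)^{-M}.
\end{equation}

Now take finitely many multipliers $m_i=\sum_ka_{i,k}m_{i,k}$. Here
$\sum_k|a_{i,k}|^2\le1$, and for each $i$ the $m_{i,k}$ are $O(R)$ bumps whose supports have
bounded overlap. For $f=(f_i)$ and coefficients $c_T=(c_{i,k,T})_{i,k}\in\ell^2$, define
\begin{gather*}
(\Psi f)_{i,k,T}=\nu^{-1}a_{i,k}\langle f_i,\tilde\psi_{i,k,T}\rangle,\qquad
(\Phi c)_i=\sum_{k,T}c_{i,k,T}\psi_{i,k,T},\\
\Sq c=\Big(\sum_T|c_T|^21_T\Big)^{\frac12},
\end{gather*}
where $|\cdot|$ is the $\ell^2$ norm. By \eqref{tails},
\begin{equation}\label{error}
|(m_i(D)f_i)_i-\Phi\Psi f|\lesssim(1+|\cdot|)^{-M}*|f| .
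\end{equation}
Note that $(\Psi f)_T$ depends only on $f1_T$, and that
$|\Phi c|\lesssim R^{1/2}\sum_T|c_T|1_T$. If there is only one pair $(i,k)$, we speak of the
\emph{single bump case}.

\begin{lemma}\label{lem-packets}
\begin{enumerate}
\item $\|\Phi c\|_{L^2(\ell^2)}\lesssim\|\Sq c\|_2$.
\item $\|\Sq\Psi f\|_r\lessapprox\|f\|_{L^r(\ell^2)}$.
\item In the single bump case, for each $0\le w\in L^d$ there is $w'\ge0$ with
$\|w'\|_d\lessapprox\|w\|_d$ such that $\int|\Phi c|^2w\le\int(\Sq c)^2w'$ for all $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 follows from the bounded overlap of the Fourier supports in $(k,\theta)$ and from
\eqref{tails}.

For the other parts we first show that, for the packets of any finite family of bumps
indexed by $l$,
\begin{equation}\label{synthesis}
\Big\|\Big(\sum_l\Big|\sum_Tb_{l,T}\psi_{l,T}\Big|^2\Big)^{\frac12}\Big\|_q
\lessapprox\|\Sq b\|_q ,
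\end{equation}
and likewise with tildes. Let $\lambda_l$ be a point in the support of the $l$-th bump, and
let $F_{l,\theta}=\sum_{T\parallel\theta}b_{l,T}\varphi_{l,T}$. Apply Theorem \ref{thm-cone} to
\[
F_\theta(x,t)=\zeta(t/R)\sum_l\pm e^{it\lambda_l}F_{l,\theta}(x),
\]
where $0\ne\hat\zeta\in C_c^\infty(\R)$. Averaging the $q$-th powers over the signs, we obtain
from Khintchine's inequality that
\[
\Big\|\Big(\sum_l\Big|\sum_\theta F_{l,\theta}\Big|^2\Big)^{\frac12}\Big\|_q
\lessapprox\Big\|\Big(\sum_{l,\theta}|F_{l,\theta}|^2\Big)^{\frac12}\Big\|_q .
\]
Replacing $\varphi_{l,T}$ by $\psi_{l,T}$ changes either side by
$O(R^{C-M}(\sum_T|b_T|^q)^{1/q})=O(\|\Sq b\|_q)$. After this replacement, the right side is
$O(\|\Sq b\|_q)$ by \eqref{tails} and the Cauchy--Schwarz inequality. This proves
\eqref{synthesis}.

For part 2, take $\ell^2$ valued functions $g_T$ with $\|(\sum|g_T|^2)^{1/2}\|_q\le1$, and put
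$b_T=\avg_Tg_T$. For $w\ge0$ we have $\int(\Sq b)^2w\le\int\sum_T|g_T|^2Kw$. Hence
$\|\Sq b\|_q\lessapprox1$ by \eqref{Nik}. Now \eqref{synthesis} with $l=(i,k)$ gives
\[
\Big|\sum_T\int_T\langle(\Psi f)_T,g_T\rangle\Big|
=\frac{|T|}\nu\Big|\sum_{i,k}\Big\langle a_{i,k}f_i,
\sum_Tb_{i,k,T}\tilde\psi_{i,k,T}\Big\rangle\Big|
\lessapprox\|f\|_{L^r(\ell^2)},
\]
and part 2 follows by duality.

For part 3, apply \eqref{synthesis} with all bumps equal. It provides $A\lessapprox1$ such
that, for every finite family $(c^l)$,
\[
\sum_l\int|\Phi c^l|^2w\le A\|w\|_d\Big\|\sum_l(\Sq c^l)^2\Big\|_{d'} .
\]
So each of the affine functions $w'\mapsto\sum_l\int[(\Sq c^l)^2w'-|\Phi c^l|^2w]$ is
nonnegative somewhere on the weakly compact convex set
$\{w'\ge0:\|w'\|_d\le A\|w\|_d\}$. These functions form a convex cone. By the minimax theorem
they are all nonnegative at a common point $w'$.
\end{proof}

\section{The Nikodym maximal function and a weighted covering theorem}\label{sec-Nik}

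In this section tubes have radius $1$ and length $N$. We prove the following result.

\begin{thm}\label{thm-cover}
Let $d\in\{2,3\}$. Let $U$ be the union of finitely many tubes $T$, and let $G$ be a set with
$|G\cap T|\ge\frac12|T|$ for each of them. Then, for every locally integrable $w\ge0$,
\begin{equation}\label{cover}
w(U)\lessapprox\int_GK^*w .
\end{equation}
\end{thm}

This is a special case of the Fefferman--Stein type inequality
$\int(Kg)^dw\lessapprox\int|g|^dK^*w$. M\"uller and Soria \cite{MS} proved that inequality for
$d=2$, and it is conjectured for all $d$; see \cite{Tan}. Our argument works in any dimension
in which Theorem \ref{thm-WZ} holds. We begin with a lemma on convex sets.

\begin{lemma}\label{lem-convex}
Let $V$ be a convex set of diameter $O(N)$ that contains a tube, and put
$\tilde w(x)=w(B(x,\sqrt d))$. Then $\avg_V\tilde w\lessapprox K^*w(y)$ for every $y\in V$.
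\end{lemma}

\begin{proof}
Let $\rho(\omega)$ be the radial function of $V$ about $y$. For every direction $\omega$ we
have $\int_0^{\rho(\omega)}\tilde w(y+t\omega)\,dt\lesssim NK^*w(y)$. In polar coordinates this
gives
\[
\int_V\tilde w\lesssim NK^*w(y)\int_{S^{d-1}}\rho(\omega)^{d-1}d\omega
\approx NK^*w(y)\int_V\frac{dx}{|x-y|}.
\]
By convexity, each section of $V$ orthogonal to the given tube has measure $O(|V|/N)$. Hence
$|V\cap B(y,t)|\lesssim t|V|/N$. Since also $|V|\gtrsim N$, the last integral is
$O(|V|N^{-1}\log(2N))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-cover}]
Consider those unit lattice cubes $Q$ that meet $U$ and lie in a fixed lattice cube of side
$\lceil N\rceil$. For each of them choose a tube $T_Q$ of our family that meets $Q$. All the
$T_Q$ lie in a ball $B$ of radius $O(N)$. As the large cube varies, these balls have bounded
overlap. So it suffices to show that $\sum_Qw(Q)\lessapprox\int_{G\cap B}K^*w$.

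There are $O(N^d)$ cubes $Q$. By dyadic pigeonholing there are $a>0$ and a set $\mathcal E$ of
cubes with $a\le w(Q)<2a$ such that $\sum_Qw(Q)\lessapprox a\,\#\mathcal E$. For
$Q\in\mathcal E$ put
\[
\Lambda(Q)=\sup\Big\{\frac{N\,\#\{Q'\in\mathcal E:T_{Q'}\subset V\}}{|V|}:\
V\text{ convex},\ T_Q\subset V\subset B\Big\}.
\]
Then $1\lesssim\Lambda(Q)\lesssim N^d$. Hence there are $\Lambda$ and
$\mathcal E'\subset\mathcal E$ such that $\#\mathcal E\lessapprox\#\mathcal E'$ and
$\Lambda/2<\Lambda(Q)\le\Lambda$ for $Q\in\mathcal E'$. The tubes $T_Q$, $Q\in\mathcal E'$,
satisfy the hypothesis of Theorem \ref{thm-WZ}. Therefore the set
$G'=G\cap\bigcup_{Q\in\mathcal E'}T_Q$ obeys
\begin{equation}\label{volume}
N\,\#\mathcal E'\lessapprox\Lambda|G'| .
\end{equation}

Let $y\in G'$, say $y\in T_Q$ with $Q\in\mathcal E'$. Some convex set $V$ with
$T_Q\subset V\subset B$ contains $T_{Q'}$ for at least $\Lambda|V|/(2N)$ cubes
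$Q'\in\mathcal E$. All these cubes lie in $V^+=V+B(0,\sqrt d)$, and $\tilde w\ge a$ on each of
them. Since $V$ contains a tube, $|V^+|\lesssim|V|$. Lemma \ref{lem-convex} applied to $V^+$
gives $a\Lambda/N\lessapprox K^*w(y)$. Integrating over $G'$ and using \eqref{volume}, we
obtain $a\,\#\mathcal E'\lessapprox\int_{G'}K^*w$, as required.
\end{proof}

\section{Bochner--Riesz means and H\"ormander functional calculus}\label{sec-main}

We now prove the positive assertions. The main estimate concerns the four points
\[
V_{\kappa\tau}=\Big(\frac{\kappa+d\tau-d}{2d^2},\,-h\Big),\qquad\kappa,\tau\in\{0,1\},
\]
of the $(u,v)$ plane. The index $\kappa$ records whether the covering theorem is used, and
$\tau$ records whether the weighted $L^2$ estimate of Lemma \ref{lem-packets} is used.

\begin{prop}\label{prop-main}
Let $\kappa\in\{0,1\}$, and assume \eqref{cover} if $\kappa=1$. Then
$H_R\lessapprox R^{1/2}$ at $V_{\kappa0}$, and $B_R\lessapprox1$ at $V_{\kappa1}$.
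\end{prop}

Put $\gamma=\frac{\kappa+d\tau}{d+1}\in[0,1]$, and agree that $w^0=1$. The proof rests on the
following lemma.

\begin{lemma}\label{lem-atoms}
Let $w\ge0$ and $\eta>0$. Let $\T'\subset\T$ consist of $O(R^C)$ tubes, each satisfying
$\avg_Tw\le\eta$. Suppose that
\begin{equation}\label{hyp}
\int_Uw^\kappa\lessapprox\eta^\kappa|U|,\qquad
\int|\Phi c|^2w^\tau\lessapprox\eta^\tau\int(\Sq c)^2
\end{equation}
for all unions $U$ of tubes from $\T'$ and all $c$ supported in $\T'$. Then, for all such $c$,
\[
\int|\Phi c|^rw^\gamma\lessapprox\eta^\gamma\int(\Sq c)^r .
\]
\end{lemma}

\begin{proof}
Normalise $\max_T|c_T|=1$, so that $\int(\Sq c)^r\gtrsim1$. Jensen's inequality gives
$\avg_Tw^\gamma\le\eta^\gamma$. Thus the coefficients with $|c_T|<R^{-M}$ contribute
$O(\eta^\gamma)$ to the left side, and we may discard them.

Let $\Omega_n=\{\Sq c>2^n\}$. For each remaining tube $T$, let $n(T)$ be the largest $n$ with
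$|T\cap\Omega_n|>\frac12|T|$. Since $R^{-M}\le\Sq c\lesssim R^C$ on these tubes, $n(T)$ takes
$O(\log R)$ values. Let $c^n$ be the restriction of $c$ to the tubes with $n(T)=n$, and let
$U_n$ be their union. Then $U_n\subset\{K1_{\Omega_n}>\frac12\}$, so
$|U_n|\lessapprox|\Omega_n|$ by \eqref{Nik}. Moreover,
\[
\int(\Sq c^n)^2\le2\sum_{n(T)=n}|c_T|^2|T\setminus\Omega_{n+1}|
\le2\int_{U_n\setminus\Omega_{n+1}}(\Sq c)^2\lesssim4^n|U_n| .
\]
The function $\Phi c^n$ is supported in $U_n$, and $\frac r2=\frac d{d+1}$. H\"older's
inequality and \eqref{hyp} therefore yield
\[
\int|\Phi c^n|^rw^\gamma
\le\Big(\int_{U_n}w^\kappa\Big)^{\frac1{d+1}}
\Big(\int|\Phi c^n|^2w^\tau\Big)^{\frac d{d+1}}
\lessapprox\eta^\gamma2^{nr}|\Omega_n| .
\]
We sum over the $O(\log R)$ values of $n$, using
$\sum_n2^{nr}|\Omega_n|\lesssim\int(\Sq c)^r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-main}]
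Define $P$ by $\frac rP=1-\frac\gamma d$. Then $(p,s)=(P',q)$ corresponds to the point
$V_{\kappa\tau}$. By duality, \eqref{bumps} and \eqref{error}, it suffices to show that
$\Phi\Psi$ has norm $\lessapprox1$ on $L^P(\ell^r(\ell^2))$. If $\tau=1$, we are in the single
bump case.

Tile $\R^d$ by cubes $Q$ of side $R^{1+\epsilon}$. On $Q$, the function $\Phi\Psi f$ involves
only the $O(R^C)$ tubes that meet $Q$. These lie in a fixed dilate $Q^*$ of $Q$. We claim that
for each $w\ge0$ supported in $Q$ with $\|w\|_d=1$, there is $W$ with
$\|W\|_d\lessapprox1$ such that
\begin{equation}\label{weighted}
\int_Q|\Phi\Psi f|^rw^\gamma\lessapprox\int_{Q^*}|f|^rW^\gamma\qquad\text{for all }f .
\end{equation}
Assume this for the moment. We apply \eqref{weighted} to each member of a sequence $(f_j)$,
sum over $j$, and take the supremum over $w$. Since $(P/r)'=d/\gamma$, this gives
\[
\|(\Phi\Psi f_j)\|_{L^P(Q;\ell^r(\ell^2))}\lessapprox\|(f_j)\|_{L^P(Q^*;\ell^r(\ell^2))}.
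\]
Summing the $P$-th powers over $Q$ then proves the proposition.

To prove the claim, let $w'$ be given by part 3 of Lemma \ref{lem-packets} if $\tau=1$, and let
$w'=0$ if $\tau=0$. Put
\[
w_1=w+K^*w+w'+R^{-2}1_{Q^*},\qquad W=Kw_1 .
\]
Both functions have $L^d$ norm $\lessapprox1$. For dyadic $\eta$, let $\T_\eta$ consist of the
tubes that meet $Q$ and satisfy $\eta/2<\avg_Tw_1\le\eta$. These averages lie between $R^{-2}$
and $O(R^C)$, so only $O(\log R)$ classes are nonempty.

We verify \eqref{hyp} for $\T'=\T_\eta$. Its first inequality is trivial if $\kappa=0$. If
$\kappa=1$, note that $K^*w\le2\eta$ on at least half of each $T\in\T_\eta$. So \eqref{cover}
with $G=U\cap\{K^*w\le2\eta\}$ gives $w(U)\lessapprox\eta|U|$. The second inequality is part 1
of Lemma \ref{lem-packets} if $\tau=0$. If $\tau=1$, then
\[
\int|\Phi c|^2w\le\sum_T|c_T|^2w'(T)\le\eta\int(\Sq c)^2 .
\]

Now let $c$ be the restriction of $\Psi f$ to $\T_\eta$. It depends only on the restriction of
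$f$ to $U_\eta=\bigcup_{T\in\T_\eta}T$, and $W>\eta/2$ on $U_\eta$. By Lemma \ref{lem-atoms}
and part 2 of Lemma \ref{lem-packets},
\[
\int|\Phi c|^rw^\gamma\lessapprox\eta^\gamma\int\big(\Sq\Psi(f1_{U_\eta})\big)^r
\lessapprox\eta^\gamma\int_{U_\eta}|f|^r\lesssim\int_{Q^*}|f|^rW^\gamma .
\]
Summing over $\eta$ proves \eqref{weighted}.
\end{proof}

We also need estimates on the boundary of the square of exponents. They follow from bounds for
a square function of spherical means.

\begin{lemma}\label{lem-boundary}
We have $B_R(p,s)\lesssim R^{(d-1)/2}$ for all $p$ and $s$. Moreover,
\[
H_R(\infty,\infty)\lesssim R^{d/2},\qquad
H_R(\tfrac{2d}{2d-1},\infty)\lessapprox R^{d/2},\qquad
H_R(1,\infty)\lesssim R^{(d+1)/2}.
\]
\end{lemma}

\begin{proof}
For a bump $m$, \eqref{kernel} gives $\|k_m\|_1\lesssim R^{(d-1)/2}$. This proves the first
assertion.

Let $\chi\in C_c^\infty(\R^d)$ equal $1$ on $B(0,4)$, and let $\Gamma\ge|\chi^\vee|$ be a
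Schwartz function. Let $\sigma_t$ be the normalised measure on the sphere of radius $t$, and put
\[
\G_\Gamma g=\Big(\int_0^\infty|\sigma_t*\Gamma*g|^2\,d\mu(t)\Big)^{\frac12},\qquad
d\mu(t)=t^{d-1}(1+t/R)^{-4d}dt .
\]
For $m\in\M_R$ we have $m(D)f=k_m*\chi^\vee*f$. Polar coordinates, \eqref{kernel} and the
Cauchy--Schwarz inequality give $|m(D)f|\lesssim\G_\Gamma|f|$. Since $\sigma_t*\Gamma\ge0$,
Minkowski's inequality then gives the pointwise bound
\[
\|(m_i(D)f_{j,i})\|_{\ell^\infty(\ell^2)}\lesssim
\G_\Gamma\big(\|f\|_{\ell^\infty(\ell^2)}\big).
\]
It remains to estimate $\G_\Gamma$ on scalar $L^p$. On $L^\infty$ its norm is clearly
$O(R^{d/2})$.

By a Littlewood--Paley decomposition, $\Gamma=\sum_\rho\Gamma_\rho$ with dyadic $1\le\rho\le R$.
Here $|\Gamma_\rho(x)|\lesssim\rho^{-d}(1+|x|/\rho)^{-M}$, and for $\rho<R$ the Fourier transform
of $\Gamma_\rho$ vanishes on $B(0,c/\rho)$. Since
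$|\hat\sigma_t(\xi)|\lesssim(1+t|\xi|)^{-(d-1)/2}$, the norm of $\G_{\Gamma_\rho}$ on $L^2$ is
$O(R^{1/2}\rho^{(d-1)/2})$. Next,
\[
|\sigma_t*\Gamma_\rho(x)|\lesssim\rho^{-1}(\rho+t)^{1-d}\big(1+\big||x|-t\big|/\rho\big)^{-M}.
\]
The $L^2(\mu)$ norm of this kernel is thus $O(\rho^{-1/2}|x|^{-(d-1)/2}(1+|x|/R)^{-2d})$. So the
norm of $\G_{\Gamma_\rho}$ on $L^1$ is $O(\rho^{-1/2}R^{(d+1)/2})$. By interpolation, its norm on
$L^{2d/(2d-1)}$ is $O(R^{d/2})$. We conclude by summing over $\rho$.
\end{proof}

\begin{cor}\label{cor-single}
If \eqref{cover} holds in $\R^d$, then for all $1\le p,s\le\infty$,
\[
H_R(p,s)\lessapprox R^{\beta_d(p,s)},\qquad B_R(p,s)\lessapprox R^{\delta_d(p,s)}.
\]
In every dimension, each estimate holds outside the triangles excluded for it in Theorem
\ref{thm-high}.
\end{cor}

\begin{proof}
By duality we may assume $u\ge v$. Note that $V_{00}=(-h,-h)$. By duality and \eqref{simple},
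the bound for $H_R$ at this point also holds at $(h,h)$ and $(h,0)$, and $B_R\lessapprox1$ at
these three points. In the same way $H_R\lesssim R^{d/2}$ at $(\frac12,\frac12)$ and
$(\frac12,0)$.

In each row of the following table, Proposition \ref{prop-main} and Lemma \ref{lem-boundary}
therefore give the stated affine exponent at every vertex. By interpolation, that exponent is
valid on the whole polygon.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l}
&\text{vertices}&\text{exponent of }R\\ \hline
H_R&(-h,-h),\ V_{10},\ (h,0),\ (h,h)&\frac12\\
&(-\frac12,-\frac12),\ (\frac12-h,-\frac12),\ V_{10},\ (-h,-h)&-dv\\
&(\frac12-h,-\frac12),\ (h,0),\ V_{10}&\frac13(1+du-(2d-1)v)\\
&(\frac12-h,-\frac12),\ (\frac12,-\frac12),\ (\frac12,0),\ (h,0)&du-v\\
&(\frac12,0),\ (\frac12,\frac12),\ (h,h),\ (h,0)&du\\ \hline
B_R&(-h,-h),\ V_{11},\ (h,0),\ (h,h)&0\\
&(-\frac12,-\frac12),\ (\frac12,-\frac12),\ V_{11},\ (-h,-h)&-dv-\frac12\\
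&(\frac12,-\frac12),\ (h,0),\ V_{11}&\frac12(du-(d-1)v)-\frac14\\
&(\frac12,-\frac12),\ (\frac12,\frac12),\ (h,h),\ (h,0)&du-\frac12
\end{array}
\]
In each block the polygons tile the triangle $-\frac12\le v\le u\le\frac12$. Without
\eqref{cover}, replace $V_{1\tau}$ by $V_{0\tau}$ in the first two rows of each block and omit
the third row. What remains uncovered is the open triangle of Theorem \ref{thm-high}.
\end{proof}

\begin{proof}[Proof of the positive assertions on $S^\delta$]
Write $(1-\lambda^2)_+^\delta=m_0(\lambda)+\sum_RR^{-\delta}m_R(\lambda)$, where $m_0(|\xi|)$ is
smooth and compactly supported, and $m_R$ is a bump at scale $1/R$. By Corollary
\ref{cor-single}, the corresponding series of operators converges in norm on $L^p(\ell^s)$ if
$\delta>\delta_d(p,s)$.
\end{proof}

\subsection{From one frequency scale to the H\"ormander calculus}

Given $m_{n,i}\in\M_R$, define $U_n(f_i)_i=(m_{n,i}(2^{-n}D)f_i)_i$ for $n\in\Z$. Let
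$C_R(p,s,t)$ be the supremum, over all such choices, of the norm of
$(f_{j,n})\mapsto(U_nf_{j,n})$ on $L^p(\ell^s_j(\ell^t_n(\ell^2)))$. We need to estimate
$C_R(p,s,2)$. In the next lemma we split a weight into a slowly varying part and increments that
are summable over the scales. A related splitting is used in \cite{Ca85,LRS}.

\begin{lemma}\label{lem-scales}
Let $1\le t<p\le s<\infty$, and let $E=\ell^2$ or $E=\ell^t(\ell^2)$. For $E$ valued functions
$f_{j,n}$, put $g_{j,n}=U_nf_{j,n}$. Then
\[
\|g\|_{L^p(\ell^s_j(\ell^t_n(E)))}\lesssim
(1+H_R(t,t))\|f\|_{L^p(\ell^s_j(\ell^t_n(E)))}+\log R\,\|g\|_{L^p(\ell^s_{j,n}(E))}.
\]
\end{lemma}

\begin{proof}
By duality we have to estimate $\sum_{j,n}\int\|g_{j,n}\|_E^tw_j$, where $(w_j)$ is a
nonnegative sequence of norm $1$ in $L^{(p/t)'}(\ell^{(s/t)'})$. Let
$\omega_n(x)=2^{nd}(1+2^n|x|)^{-d-1}$. Since $g_{j,n}$ has Fourier support in $B(0,2^{n+2})$,
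Jensen's inequality gives $\|g_{j,n}\|_E^t\lesssim\omega_n*\|g_{j,n}\|_E^t$. In the term with
index $n$ we may therefore replace $w_j$ by
\[
w_{j,n}=\sup_{k\le n}\omega_k*w_j .
\]
This sequence increases with $n$ and is dominated by a constant multiple of the
Hardy--Littlewood maximal function $M_{HL}w_j$. Let $2^L=R^2$, and split
$w_{j,n}=w_{j,n-L}+(w_{j,n}-w_{j,n-L})$.

The second terms satisfy $\sum_n(w_{j,n}-w_{j,n-L})\lesssim LM_{HL}w_j$. By H\"older's inequality
and the Fefferman--Stein maximal theorem \cite{FS}, they contribute
$O(L\|g\|^t_{L^p(\ell^s_{j,n}(E))})$.

The first term $w=w_{j,n-L}$ satisfies $w(x)\le(1+2^{n-L}|x-y|)^{d+1}w(y)$. We claim that
\[
\int\|U_nf\|_E^tw\lesssim(1+H_R(t,t))^t\int\|f\|_E^tw .
\]
By scaling we may take $n=0$. Tile $\R^d$ by cubes $Q$ of side $R^2$. The weight $w$ is comparable
to a constant on $3Q$, so the unweighted bound $H_R(t,t)$ applies to $1_QU_0(1_{3Q}f)$. For
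$|x|\ge R^2$, \eqref{kernel} gives $|k_m(x)|\lesssim|x|^{-M}$. The remaining part of $U_0f$ is
therefore dominated by $(1+|\cdot|)^{-M}*\|f\|_E$, and this convolution is bounded on $L^t(w)$.
The claim follows. We now bound $w$ by $CM_{HL}w_j$, sum over $j$ and $n$, and use \cite{FS} once
more.
\end{proof}

\begin{proof}[Proof of the positive assertions on the calculus]
Let $(p,s)$ be a pair for which the assertion is made, and put $b=\beta_d(p,s)$. Corollary
\ref{cor-single} gives $H_R(p,s)\lessapprox R^b$. In every dimension it also gives
\[
H_R(t,t)\lessapprox R^{\max(\frac12,\,d|\frac1t-\frac12|)}\qquad(1\le t\le\infty).
\]
We show that $C_R(p,s,2)\lessapprox R^b$. By duality we may assume $p\le s$.

First, $C_R(p,s,s)\lessapprox R^b$. For $p=s$ this follows from Fubini's theorem. For $p<s$, apply
Lemma \ref{lem-scales} with a single index $j$, with the exponents $(s',p',p')$ in place of
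$(t,p,s)$, and with $E=\ell^{s'}(\ell^2)$. In its last term the scales can be treated separately,
again by Fubini's theorem. As $\ell^{s'}\subset\ell^{p'}$, we obtain
\[
C_R(p,s,s)=C_R(p',s',s')\lesssim1+H_R(s',s')+\log R\cdot H_R(p',s')\lessapprox R^b .
\]
Next, for $1\le t<p$, the lemma with $E=\ell^2$ gives
\[
C_R(p,s,t)\lesssim1+H_R(t,t)+\log R\cdot C_R(p,s,s).
\]
There are now three cases.
\begin{enumerate}
\item If $p>2$, we take $t=2$.
\item If $p\le2\le s$, we take $\frac1t=\frac1p+\epsilon$. Then $C_R(p,s,t)\lessapprox R^b$, and we
interpolate in the third exponent between $t$ and $s$.
\item If $p\le s<2$, we note that $C_R(p,p,2)=C_R(p,2,2)$. The latter is
$\lessapprox R^{\max(1/2,du)}\le R^b$ by the second case. We interpolate in the second exponent.
\end{enumerate}

Now let $\beta>b$ and $\|m_i\|_{\Hor^\beta_2}\le1$. The functions $\phi(\lambda)m_i(4^n\lambda^2)$
form a bounded set in $W^\beta_2(\R)$. Take their Littlewood--Paley decompositions on the line,
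and multiply each piece by a fixed cutoff that is supported in $[\frac14,4]$ and equals $1$ on
$[\frac12,2]$. This gives
\[
\phi(\lambda)m_i(4^n\lambda^2)=\sum_RR^{-\beta}m^R_{n,i}(\lambda),\qquad m^R_{n,i}\in\M_R .
\]
Let $\tilde\phi\in C_c^\infty(0,\infty)$ equal $1$ on $[\frac14,4]$. We use the Littlewood--Paley
inequalities in $L^p(\ell^s(\ell^2))$; see \cite{BCP} or \cite[Section 4]{DKK}. With all norms
taken in $L^p(\ell^s)$, they yield
\begin{align*}
\Big\|\Big(\sum_i|m_i(-\Delta)f_i|^2\Big)^{\frac12}\Big\|
&\lesssim\sum_RR^{-\beta}\Big\|\Big(\sum_{n,i}
|m^R_{n,i}(2^{-n}D)\tilde\phi(2^{-n}D)f_i|^2\Big)^{\frac12}\Big\|\\
&\lesssim\sum_RR^{-\beta}C_R(p,s,2)\Big\|\Big(\sum_i|f_i|^2\Big)^{\frac12}\Big\| .
\end{align*}
The series converges if $\epsilon$ is small enough. This proves \eqref{Rbdd}.
\end{proof}

\section{Examples}\label{sec-ex}

We now prove the negative assertions for all $d\ge2$. All coordinates of our test function are
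supported in one ball of radius about $\rho$. A wave pulse of length $\ell$ focuses them onto
pairwise disjoint sets at distance about $R$.

Fix $0\le\zeta\in C_c^\infty(-\frac12,\frac12)$ with $\int\zeta=1$, and a small constant $c_0>0$.
For $1\le\rho\le\ell\le c_0R$ and $R\le t\le2R$, put
\[
m_t(\lambda)=\zeta(\ell(\lambda-1))e^{-it(\lambda-1)},\qquad b=\min(\ell,R^2/\rho^2).
\]

\begin{lemma}\label{lem-example}
Suppose that $\|(m_{t_j}(D)f_j)\|_{L^p(\ell^s)}\le A\|(f_j)\|_{L^p(\ell^s)}$ for all $f_j$ and all
$t_j\in[R,2R]$. Then
\[
A\gtrsim\rho^d\,\ell^{-1}R^{-\frac{d-1}2}\Big(\frac R\rho\Big)^{\frac dp}
\Big(\frac{R\rho^{d-1}}b\Big)^{-\frac1s}.
\]
If $\ell=c_0R$, it is enough to assume the hypothesis when all $t_j$ equal $R$.
\end{lemma}

\begin{proof}
We use the asymptotic formula
\[
\hat\sigma_1(x)=|x|^{-\frac{d-1}2}\big(c_de^{i|x|}+\bar c_de^{-i|x|}\big)
+O\big(|x|^{-\frac{d+1}2}\big).
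\]
For $|x|\approx R$, it shows that the kernel of $m_t(D)$ is a nonzero constant multiple of
$\ell^{-1}|x|^{-(d-1)/2}e^{i|x|}a_t(x)$, where
\[
a_t(x)=\int\zeta(\mu)(1+\mu/\ell)^{\frac{d-1}2}e^{i\mu(|x|-t)/\ell}\,d\mu+O(\ell/R).
\]
The term with $e^{-i|x|}$ has been integrated by parts once and included in the error. If $c_0$ is
small and $\big||x|-t\big|\le\ell/2$, then $|a_t(x)|\approx1$ and $|\arg a_t(x)|\le\frac12$.

Divide $S^{d-1}$ into $O(\rho^{d-1})$ sets of diameter at most $1/\rho$, and divide $[R,2R]$ into
$O(R/b)$ intervals of length at most $b/8$. In polar coordinates, this partitions the annulus
$R\le|x|\le2R$ into $J\lesssim R\rho^{d-1}/b$ sets $E_j$. Choose $z_j\in E_j$ and put
\[
t_j=|z_j|,\qquad f_j(y)=e^{-i|z_j-y|}1_{B(0,c\rho)}(y),
\]
where $c>0$ is small.

Let $x\in E_j$ and $|y|\le c\rho$. Then $\big||x-y|-t_j\big|\le\ell/2$. For $\lambda\in[R,2R]$ and
$\omega\in S^{d-1}$, the function $|\lambda\omega-y|-\lambda$ has gradient $O(|y|)$ in $\omega$ and
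derivative $O(|y|^2/R^2)$ in $\lambda$. Hence
\[
|x-y|-|z_j-y|=|x|-|z_j|+O(c).
\]
So there is no cancellation in the convolution integral, and
$|m_{t_j}(D)f_j|\gtrsim\rho^d\ell^{-1}R^{-(d-1)/2}$ on $E_j$. The union of the $E_j$ has measure
comparable to $R^d$, while $\|(f_j)\|_{L^p(\ell^s)}\approx J^{1/s}\rho^{d/p}$. This gives the
lower bound.

If $\ell=c_0R$, we use only the annulus $R\le|x|\le R+\ell/4$. There the same argument works with
$t_j=R$.
\end{proof}

\begin{proof}[Proof of the negative assertions]
Suppose that $S^\delta$ is bounded on $L^p(\ell^s)$. Then its multiplier is bounded, so
$\delta\ge0$. All dilates of $S^\delta$ have the same norm. Take $\ell=c_0R$, $t=R$ and
$g(\lambda)=m_t(\sqrt\lambda)$. In terms of the Weyl fractional derivative,
\[
g(-\Delta)=c_\delta\int_0^4g^{(\delta+1)}(\lambda)\,(\lambda+\Delta)_+^\delta\,d\lambda .
\]
By scaling, $\|g^{(\delta+1)}\|_1\lesssim R^\delta$. So Lemma \ref{lem-example} applies with
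$A\lesssim R^\delta$. Letting $R\to\infty$, the choices $\rho=1$, $\rho=c_0R$ and $\rho=R^{1/2}$
give in turn
\[
\delta\ge du-\frac12,\qquad\delta\ge-dv-\frac12,\qquad
\delta\ge\frac{du-(d-1)v}2-\frac14 .
\]

Suppose next that \eqref{Rbdd} holds with $Y=\ell^s$. Apply it to the functions $f_j\otimes e_j$,
where $(e_j)$ is the unit vector basis. Since
$\|m_t(\sqrt{\cdot}\,)\|_{\Hor^\beta_2}\lesssim\ell^{-1/2}R^\beta$, Lemma \ref{lem-example} applies
with $A\lesssim\ell^{-1/2}R^\beta$. The first two choices above give $\beta\ge du$ and
$\beta\ge-dv$. The choices $\rho=\ell=1$ and $\rho=\ell=R^{2/3}$ give
\[
\beta\ge du-v,\qquad\beta\ge\frac{1+du-(2d-1)v}3 .
\]
By duality, all these inequalities also hold with $(-u,-v)$ in place of $(u,v)$. This completes
the proofs of Theorems \ref{thm-Hor}, \ref{thm-BR} and \ref{thm-high}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-weight}]
By Rubio de Francia's factorisation theorem \cite[Chapter VI]{GR}, the statement for weights in
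$L^\sigma$ is equivalent to the boundedness of $S^\delta$ on $L^{r\sigma'}(\ell^r)$. This is the
minimax argument used in Lemma \ref{lem-packets}. For this space $v=h$ and
$u=h-\frac1{r\sigma}$, so
\[
du-(d-1)v=\frac1{2d}-\frac{d+1}{2\sigma}.
\]
Hence $\delta_d(r\sigma',r)$ vanishes for $\sigma=d$ and is positive for $\sigma<d$. Now apply
Theorem \ref{thm-BR}.
\end{proof}

\section{Concluding remarks}\label{sec-end}

For $d\ge4$, the only missing ingredient is \eqref{cover}, which involves no oscillation. Our proof
of it does not extend. In these dimensions tubes can concentrate near a quadric without
concentrating in any convex set, so Theorem \ref{thm-WZ} fails.

One can also ask for the critical order of an $\Hor^\beta_2$ calculus that is only required to be
bounded. The examples with $\ell=c_0R$ use a single multiplier, so this order is at least
$\delta_d(p,s)+\frac12$. For $d=2,3$ it is at most $\min(\beta_d(p,s),\frac d2)$. This determines it
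whenever $\beta_d(p,s)=\max(\frac12,d|u|,d|v|)$. We have not determined it for the remaining
exponents, nor have we studied the endpoint cases $\beta=\beta_d(p,s)$ and $\delta=\delta_d(p,s)$.

\end{document}
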